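\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bH}{\bar H}
\newcommand{\Zz}{\langle z\rangle}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{\textbf{Rigidity and classification of
$\Z_p\Z_{p^2}\cdots\Z_{p^s}$-linear\\ generalized Hadamard codes for odd primes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\Z_p\Z_{p^2}\cdots\Z_{p^s}$-linear generalized Hadamard (GH) code is a GH
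code over $\Z_p$ obtained by applying the Gray map to a subgroup of
$\Z_p^{\alpha_1}\times\cdots\times\Z_{p^s}^{\alpha_s}$. For odd $p$, such codes
have been classified only within some explicit families. We consider all of
them. For every odd $p$, we prove that, if at least two of the $\alpha_k$ are
nonzero, then the equivalence class of the GH code determines all the
$\alpha_k$ and the structure of the subgroup. In particular, such a code is not
equivalent to any $\Z_{p^r}$-linear GH code. For $p\geq5$, we decide exactly
when two codes are equivalent, provided that neither is a $\Z_{p^s}$-linear code
with a single generator of order $p^s$. For $p=3$, we do so under a condition on
the type. Finally, for every prime $p$, we show that the codes of length $p^t$
form $p^{\,p^{t-2}+O(t^2)}$ equivalence classes, so the known families contain
very few of them.
\end{abstract}

\section{Introduction}\label{sec:intro}

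Let $p$ be a prime. By an additive code we mean a subgroup $G$ of
$\Z_p^{\alpha_1}\times\Z_{p^2}^{\alpha_2}\times\cdots\times\Z_{p^s}^{\alpha_s}$,
where $\alpha_s\neq0$ and the other $\alpha_k$ may vanish. If
$G\cong\Z_{p^s}^{t_1}\times\Z_{p^{s-1}}^{t_2}\times\cdots\times\Z_p^{t_s}$, then
its type is $(\alpha_1,\dots,\alpha_s;t_1,\dots,t_s)$. The Gray map of
\cite{Carlet,GS} sends $u=\sum_{i<k}u_ip^i\in\Z_{p^k}$, with $0\leq u_i<p$, to
the vector over $\Z_p$ with entries
$$
u_{k-1}+h_0u_0+\cdots+h_{k-2}u_{k-2},\qquad (h_0,\dots,h_{k-2})\in\Z_p^{k-1}.
$$
Applied to every coordinate, it gives an injective map $\Phi:G\to\Z_p^N$, where
$N=\sum_kp^{k-1}\alpha_k$.

A vector over $\Z_p$ is balanced if all the elements of $\Z_p$ occur in it
equally often. A generalized Hadamard (GH) code $C\subseteq\Z_p^N$ consists of
the rows of a normalized GH matrix and their translates by multiples of the
all-one vector $\one$. Equivalently, $\zero\in C=C+\one$, $|C|=pN$, and the
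difference of any two codewords is constant or balanced. If $\Phi(G)$ is a GH
code, then we call $G$ an \emph{additive GH code}. In this case $N=p^t$, and we
assume that $t\geq1$. Two codes $C$ and $C'$ are equivalent if $C'=\yy+\mu(C)$
for a vector $\yy$ and a monomial map $\mu$. They are permutation equivalent if
we can take $\yy=\zero$ and a permutation $\mu$.

We call an additive GH code \emph{mixed} if at least two of the $\alpha_k$ are
nonzero, and \emph{pure} otherwise. The images of the pure codes are the
$\Z_{p^s}$-linear GH codes. Extending the terminology of \cite{Full}, we call a
code \emph{reduced} if it is mixed or $t_1\geq2$.

Pure codes with images $\bH_p^{t_1,\dots,t_s}$ are constructed in \cite{Zps}.
Each of these images is equivalent to one coming from a reduced code of the
same family \cite{Equiv,Full}, and Bhunia \cite{Full} classified them. For odd
$p$ they form $\cP(t+1)-\cP(t)$ classes, where $\cP$ is the partition function.
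Mixed codes with $s=2$ and images $H_p^{t_1,t_2}$ are studied in
\cite{Constr,Class}, and mixed codes with larger $s$ are constructed in
\cite{Mixed}. For recent results on the corresponding binary families, see
\cite{Profile,WS}.

The closest earlier work is \cite{Source}. There, Bhunia proves that, for odd
$p$, no code $H_p^{t_1,t_2}$ is equivalent to a code $\bH_p^{u_1,\dots,u_r}$. The
proof combines derived codes with rank formulas involving Bernoulli numbers.
Two questions are left open in that paper. Is every $\Z_{p^s}$-linear GH code
equivalent to a code $\bH_p^{t_1,\dots,t_s}$? Is every nonlinear
$\Z_p\Z_{p^2}$-linear GH code with $\alpha_1\neq0$ equivalent to a code
$H_p^{t_1,t_2}$? Two positive answers would extend the nonequivalence theorem to
all the GH codes over these alphabets.

We show that the second answer is positive and the first one is negative.
Nevertheless, the nonequivalence theorem holds for all GH codes, and over all
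mixed alphabets. Our results are the following.

\begin{itemize}
\item Let $p$ be odd, and let $G$ and $G'$ be additive GH codes with equivalent
images. If $G$ is mixed, or if both codes are reduced, then they have the same
type (Theorem \ref{thm:main}).
\item For $p\geq5$, two reduced codes have equivalent images if and only if they
differ by permuting coordinates and multiplying coordinates over $\Z_{p^k}$,
$k\geq2$, by units of the form $1+cp^{k-1}$. The same holds for $p=3$ under a
condition on the type (Theorem \ref{thm:class}).
\item For every prime $p$, the images of length $p^t$ form
$p^{\,p^{t-2}+O(t^2)}$ classes (Corollary \ref{cor:count}).
\end{itemize}

The last result also affects the binary case. It is stated in
\cite{Full,Source}, with a reference to Krotov \cite{Krotov}, that every
$\Z_{2^s}$-linear Hadamard code is equivalent to a code
$\bH_2^{t_1,\dots,t_s}$. Krotov's theorem concerns the additive codes, up to
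permuting coordinates and multiplying them by arbitrary units. Such a
multiplication can change the class of the image, and the statement for the
binary images already fails in length $32$ (Example \ref{ex:binary}). The
results of \cite{Full,Source} on the constructed families are not affected.

We compute no ranks in the proofs of our theorems. Instead, we transport the
translations of $G'$ to $G$ by an equivalence, and we compare the carries that
they produce in base $p$.

Section \ref{sec:prelim} describes all the additive GH codes by means of
characters. Section \ref{sec:carries} contains the lemmas on carries. The three
results above are proved in Sections \ref{sec:main}, \ref{sec:class} and
\ref{sec:count}, and the cases which remain open are listed in Section
\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Let $\T=\Z[1/p]/\Z$. Every $\theta\in\T$ is uniquely a finite sum
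$\sum_{i\geq1}\delta_i(\theta)p^{-i}$ with digits
$\delta_i(\theta)\in\{0,\dots,p-1\}$, and
$\delta_i(p\theta)=\delta_{i+1}(\theta)$. Linear combinations of digits are read
in $\Z_p$, unless we say otherwise. A character of a finite abelian $p$-group
$G$ is a homomorphism $\chi:G\to\T$, and $\delta_i(\chi)$ denotes the function
$g\mapsto\delta_i(\chi(g))$. If $p\chi(w)=0$, then we write
$\chi[w]=\delta_1(\chi(w))\in\Z_p$. We put $G[n]=\{g\in G: ng=0\}$.

We identify $u\in\Z_{p^k}$ with $u/p^k\in\T$. A coordinate over $\Z_{p^k}$ of an
additive code $G$ is then a character $\chi$. The $p^{k-1}$ coordinates of
$\Phi(G)$ which come from it are the functions
$$
f=\delta_1(\chi)+h_2\delta_2(\chi)+\cdots+h_k\delta_k(\chi),\qquad h_i\in\Z_p ,
$$
on $G$. They form the \emph{fiber} $F_\chi$. For $f\in F_\chi$, we have
\begin{equation}\label{eq:top}
f(g+x)=f(g)+\chi[x]\qquad\text{if } p\chi(x)=0 .
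\end{equation}
If $\chi(x)\neq0$, then $\chi$ takes the value $1/p$ at some multiple of $x$.
Hence, $f$ is invariant under the translation by $x$ if and only if $\chi(x)=0$.

\begin{definition}
Let $z$ be an element of order $p$ of a finite abelian $p$-group $G$, and let
$A_z$ be the set of characters $\chi$ with $\chi(z)=1/p$. The integers
$u\equiv1\pmod p$ act on $A_z$ by multiplication. A \emph{frame} of $(G,z)$ is a
set $T\subseteq A_z$ which contains exactly one element of each orbit.
\end{definition}

The next proposition is a variant of the descriptions of
$\Z_{2^s}$-additive Hadamard codes in \cite{Krotov} and of additive perfect
codes in \cite{SWK}. The proof uses the character formula for the homogeneous
weight, as in \cite{Honold}.

\begin{proposition}\label{prop:frame}
Let $G$ be an additive GH code, and let $z=\Phi^{-1}(\one)$. Then every
coordinate over $\Z_{p^k}$ is a character of order $p^k$, and the coordinates
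form a frame of $(G,z)$. Conversely, every frame of a pair $(G,z)$ is the set of
coordinates of an additive GH code isomorphic to $G$.
\end{proposition}

\begin{proof}
Let $G$ be an additive code containing a word $z$ with $\Phi(z)=\one$, that is,
with all its coordinates equal to $1/p$. By \eqref{eq:top},
$\Phi(g+z)=\Phi(g)+\one$. Let $\omega$ be the standard embedding of $\T$ in the
complex unit circle. For a coordinate $\chi$ over $\Z_{p^k}$, put
$U_\chi=\{1+pc:0\leq c<p^{k-1}\}$. Then
$$
\sum_{f\in F_\chi}\omega\Bigl(\frac{f(g)-f(g')}{p}\Bigr)
=\sum_{u\in U_\chi}\omega\bigl(u\chi(g-g')\bigr),
$$
because both sides equal $p^{k-1}\omega(\chi(g-g'))$ if $p\chi(g-g')=0$, and
both vanish otherwise. Put $S=\sum_\chi\sum_{u\in U_\chi}\omega\circ u\chi$.
Since $p$ is prime, $\Phi(g)-\Phi(g')$ is balanced if and only if $S(g-g')=0$.
So $\Phi(G)$ is a GH code if and only if $|G|=pN$ and $S$ vanishes outside $\Zz$.
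As $S(cz)=N\omega(c/p)$, this means that $S=\sum_{\xi\in A_z}\omega\circ\xi$. By
the linear independence of characters, this holds if and only if every element
of $A_z$ occurs exactly once among the $u\chi$. This gives both statements,
since a frame generates the character group and hence separates the elements of
$G$.
\end{proof}

From now on, $z$ and $T$ denote this word and this frame. In particular, $G$ has
exponent $p^s$. Multiplication by $u\equiv1\pmod p$ does not change a character
on $G[p]$. Hence, the maps $w\mapsto\chi[w]$, with $\chi\in T$, are all the
linear forms on $G[p]$ with value $1$ at $z$. In particular,
\begin{equation}\label{eq:all}
\text{if $w\in G[p]\setminus\Zz$, then $\chi[w]$ takes all $p$ values as $\chi$
runs over $T$.}
\end{equation}
If $D$ is a subgroup with $z\notin D$, then the characters of $T$ which vanish on
$D$ form a frame of $(G/D,z+D)$. The image of this \emph{quotient code} consists
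of the coordinates of $\Phi(G)$ which are invariant under $D$.

Let $\sigma\geq1$ be the least integer with $z\notin p^\sigma G$.

\begin{lemma}\label{lem:type}
We have $\alpha_k\neq0$ if and only if $\sigma\leq k\leq s$. Moreover, the
following data determine each other: the type of $G$, the isomorphism class of
the pair $(G,z)$, and the isomorphism class of $G$ together with $\sigma$.
\end{lemma}

\begin{proof}
The number of elements of order at most $p^k$ in $A_z$ is
$\sum_{i\leq k}p^{i-1}\alpha_i$. It is $0$ if $k<\sigma$, and $|G/p^kG|/p$
otherwise. This proves the first statement, and it shows that $G$ and $\sigma$
determine the $\alpha_k$. If $p^{\sigma-1}x=z$ and $\chi\in A_z$ has order
$p^\sigma$, then $G=\langle x\rangle\oplus\ker\chi$. So $G$ and $\sigma$ determine
the pair.
\end{proof}

Thus, $G$ is mixed if and only if $z\notin p^{s-1}G$, and it is reduced if and
only if $p^{s-1}G\neq\Zz$.

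\begin{definition}
Two additive codes are \emph{similar} if one is obtained from the other by
permuting coordinates over the same ring and multiplying coordinates over
$\Z_{p^k}$, $k\geq2$, by units of the form $1+cp^{k-1}$.
\end{definition}

Such a multiplication replaces $\delta_1(\chi)$ by
$\delta_1(\chi)+c\delta_k(\chi)$ and fixes the other digits, so it permutes
$F_\chi$. Hence, similar codes have permutation equivalent images. Two elements
$\chi$ and $u\chi$ of an orbit in $A_z$ are related by such a multiplication, or
are equal, if and only if $p\chi=pu\chi$. Together with Lemma \ref{lem:type},
this gives the following result, which answers the second question of
\cite{Source}.

\begin{corollary}\label{cor:s2}
For every prime $p$, two additive GH codes of the same type with $s\leq2$ are
similar. In particular, every $\Z_p\Z_{p^2}$-linear GH code with
$\alpha_1,\alpha_2\neq0$ is permutation equivalent to a code $H_p^{t_1,t_2}$.
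\end{corollary}

\section{Carries and equivalences}\label{sec:carries}

Let $\xi$ be a character, let $p\xi(x)=0$, and put $e=\delta_1(\xi(x))$. We
define the \emph{carry function}
$$
I_{\xi,x}(g)=\Bigl\lfloor\frac{\delta_1(\xi(g))+e}{p}\Bigr\rfloor\in\{0,1\},
$$
where the digits are added as integers. It vanishes at $0$, and its mean on
every coset of $\langle x\rangle$ is $e/p$. If $j\geq1$ and $p^{j+1}\chi(x)=0$,
then
\begin{equation}\label{eq:carry}
\delta_j(\chi(g+x))=\delta_j(\chi(g))+\delta_j(\chi(x))+I_{p^j\chi,x}(g),
\end{equation}
and the digits of index greater than $j$ change by constants.

Let $\Lambda_\chi$ be the space of functions $G\to\Z_p$ spanned by the constants,
the homomorphisms $G\to\Z_p$, and the digits $\delta_i(\chi)$ with $i\geq2$. It
depends only on $p\chi$.

\begin{lemma}\label{lem:three}
Let $n\in\{2,3\}$, let $\xi_1,\dots,\xi_n$ be characters, and let
$c_1,\dots,c_n$ be nonzero elements of $\Z_p$ with sum $0$.
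\begin{enumerate}
\item[(i)] Assume that $p\xi_k(x)=0$ for all $k$ and $\xi_k(x)\neq0$ for some
$k$. If $\sum_kc_kI_{\xi_k,x}$ is constant modulo $p$, then
$\xi_1=\cdots=\xi_n$.
\item[(ii)] If $\sum_kc_k\delta_1(\xi_k)\in\sum_k\Lambda_{\xi_k}$, then
$p\xi_1=\cdots=p\xi_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The constant is $0$, as we see at $g=0$. No proper nonempty subfamily of the
$c_k$ has sum $0$, so all the $I_{\xi_k,x}$ are equal. Comparing means, the
$\xi_k(x)$ have a common nonzero value. Then the values of $I_{\xi_k,x}$ on
$g+\langle x\rangle$ determine $\delta_1(\xi_k(g))$, because a proper nonempty
subset of $\Z_p$ is not fixed by a nonzero translation. So the $\delta_1(\xi_k)$
are equal, and $\xi_k-\xi_1$ takes values in $(-1/p,1/p)$. A nonzero character
takes the value $1/p$, and hence $\xi_k=\xi_1$.

(ii) We may assume that some $p\xi_k$ is nonzero. Choose $x$ with
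$p^2\xi_k(x)=0$ for all $k$ and $p\xi_k(x)\neq0$ for some $k$. The translation by
$x$ changes every function of $\sum_k\Lambda_{\xi_k}$ by a constant. By
\eqref{eq:carry}, $\sum_kc_kI_{p\xi_k,x}$ is constant, and (i) applies.
\end{proof}

\begin{lemma}\label{lem:period}
If $\ell\in\Lambda_\chi$ is invariant under the translation by $px$, then
$\ell(g+x)-\ell(g)$ is constant.
\end{lemma}

\begin{proof}
Write $\ell$ as $\sum_{i\geq2}c_i\delta_i(\chi)$ plus an affine function, and let
$p^n$ be the order of $\chi(x)$. Suppose that $c_i\neq0$ for some $i<n$, and take
the least such $i$. The translation by $p^{n-i}x$ fixes the affine part and the
digits of index greater than $i$, and it adds a nonzero constant to
$\delta_i(\chi)$. This contradicts the hypothesis. So only digits of index at
least $n$ occur, and the translation by $x$ changes them by constants.
\end{proof}

For $j=0$, the next lemma says that the kernel of $\Phi(G)$ is $\Phi(G[p])$. This
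is known for the constructed families \cite{Zps,Class}.

\begin{lemma}\label{lem:kernel}
Let $p$ be odd, let $G$ be reduced, and let $j\geq0$. Let $\tau:G\to G$ be a map
such that $\delta_i(\chi)\circ\tau-\delta_i(\chi)$ is constant for all
$\chi\in T$ and $i>j$, and put $x=\tau(0)$. Then $x\in G[p^{j+1}]$, and
$\tau(g)-g-x\in G[p^j]$ for all $g$.
\end{lemma}

\begin{proof}
The constants are the digits $\delta_i(\chi(x))$. Hence, for $i>j$, the integer
$\delta_i(\chi(g))+\delta_i(\chi(x))-\delta_i(\chi(\tau g))$ equals
$p\,b_{\chi,i}(g)$ with $b_{\chi,i}(g)\in\{0,1\}$, and
$$
p^j\chi(g+x-\tau g)=\sum_{i\geq j+2}b_{\chi,i}(g)\,p^{j+1-i}\quad\text{in }\T .
$$
Let $p^k$ be the order of $x$. Then $b_{\chi,i}=0$ for $i>k$, so we are done if
$k\leq j+1$.

Suppose that $k\geq j+2$, and put $w=p^{k-2}(g+x-\tau g)$. Multiplying the last
formula by $p^{k-j-2}$ gives $\chi(w)=b_{\chi,k}(g)/p$ for all $\chi\in T$. Since
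$p\geq3$, \eqref{eq:all} shows that $w\in\Zz$. So
$b_{\chi,k}=I_{p^{k-1}\chi,x}$ does not depend on $\chi$. By Lemma
\ref{lem:three}(i), neither does $p^{k-1}\chi$. As $k\leq s$, all the characters
of $T$ agree on $p^{s-1}G$. By \eqref{eq:all}, $p^{s-1}G=\Zz$, a contradiction.
\end{proof}

We now fix two additive GH codes with $\Phi(G')=\yy+\mu(\Phi(G))$, and we mark
with a prime the objects attached to $G'$. The vector $\mu(\one)$ is a difference
of codewords with no zero entry, so it is constant. Hence, there are a bijection
$\pi:G\to G'$, a bijection $f\mapsto f'$ between the coordinates of the two
images, and a single $a\in\Z_p\setminus\{0\}$, such that
\begin{equation}\label{eq:equiv}
f=a\,f'\circ\pi+\const .
\end{equation}
We say that $\chi\in T$ and $\chi'\in T'$ are \emph{linked} if $f\in F_\chi$ and
$f'\in F_{\chi'}$ for some $f$. For $x'\in G'$, we define the permutation
$$
\tau_{x'}(g)=\pi^{-1}\bigl(\pi(g)+x'\bigr)
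$$
of $G$. This is a simply transitive action of $G'$ on $G$. Until the end of
Section \ref{sec:class}, $p$ is odd.

\begin{lemma}\label{lem:linked}
If $\chi$ and $\chi'$ are linked, then the functions
$\delta_1(\chi)-a\,\delta_1(\chi')\circ\pi$ and $\delta_i(\chi)$, $i\geq2$, belong
to $\Lambda_{\chi'}\circ\pi$.
\end{lemma}

\begin{proof}
Let $f$ link $\chi$ and $\chi'$, let $i\geq2$, and put
$f_\pm=f\pm\delta_i(\chi)\in F_\chi$. Let $f'_\pm\in F_{\chi'_\pm}$. The function
$f'_++f'_--2f'$ is constant, so $p\chi'_+=p\chi'$ by Lemma \ref{lem:three}(ii).
Then $\chi'_+$ and $\chi'$ have the same digits of index at least $2$, and their
first digits differ by a homomorphism. So $f'_+-f'\in\Lambda_{\chi'}$, which
gives the statement for $\delta_i(\chi)$. The other one follows from
\eqref{eq:equiv}.
\end{proof}

\begin{proposition}\label{prop:levels}
Let $G$ be reduced, let $j\geq0$, and let $x'\in G'[p^{j+1}]$. Then
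$x=\tau_{x'}(0)\in G[p^{j+1}]$, and $\tau_{x'}(g)-g-x\in G[p^j]$ for all $g$. In
particular, $|G'[p^i]|\leq|G[p^i]|$ for all $i$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:kernel} by induction on $j$. For $j=0$,
$\tau_{x'}$ changes every coordinate by a constant, by \eqref{eq:top} and
\eqref{eq:equiv}. The digits are linear combinations of coordinates, so they also
change by constants. Let $j\geq1$. By induction, $\tau_{px'}$ preserves every
coset of $G[p^j]$, so it fixes $\delta_i(\chi)$ for $i>j$. By Lemma
\ref{lem:linked}, and by Lemma \ref{lem:period} applied in $G'$, $\tau_{x'}$
changes these digits by constants. The last statement holds because
$x'\mapsto\tau_{x'}(0)$ is injective.
\end{proof}

Assume that both codes are reduced. Then the proposition applies in both
directions, so $|G[p^i]|=|G'[p^i]|$ for all $i$, and $G\cong G'$. Moreover, the
$\tau_{w'}$ with $w'\in G'[p]$ are exactly the translations by the elements of
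$G[p]$. We identify $G'[p]$ with $G[p]$ by $w'\mapsto\tau_{w'}(0)$. Then
$\langle z'\rangle=\Zz$, and linked characters satisfy $\chi[w]=a\chi'[w]$ on
$G[p]$. We put
$$
M_j=G[p]\cap p^jG,\qquad M'_j=G'[p]\cap p^jG' .
$$
These subspaces of $G[p]$ have the same dimension.

\section{The main result for odd primes}\label{sec:main}

The comparison of two reduced codes will follow from Proposition
\ref{prop:levels}. To exclude the other codes, we show that the digits of a mixed
code satisfy an identity which is impossible on a cyclic group. For a function
$\lambda$ with values in $\Z_p$, the function $\lambda^{p-1}$ is the indicator of
the set where $\lambda\neq0$. A \emph{digit combination} of $\xi$ is a linear
combination of $1$ and the digits of $\xi$.

\begin{lemma}\label{lem:cyclic}
Let $X$ be cyclic of order $p^n$, and let $\xi_1,\xi_2,\xi_3$ be injective
characters of $X$ which agree on $X[p]$. Let $\ell_k$ be a digit combination of
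$\xi_k$, and let $\lambda$ be a nonconstant digit combination of $\xi_1$. Then
$\ell_1+\ell_2+\ell_3\neq\lambda^{p-1}$.
\end{lemma}

\begin{proof}
Suppose that equality holds. Choose the $\ell_k$ so that the least index $i$ of a
digit occurring in them is as large as possible. Let $m$ be the least index of a
digit occurring in $\lambda$.

Write $\xi_k=(1+pv_k)\xi_1$. On $X[p^{i+1}]$, the digits of index greater than
$i+1$ vanish, and
$$
\delta_{i+1}(\xi_k)=\delta_{i+1}(\xi_1),\qquad
\delta_i(\xi_k)=\delta_i(\xi_1)+v_k\delta_{i+1}(\xi_1).
$$
Suppose that $m\leq i+1$. On $X[p^m]$, the sum $\ell_1+\ell_2+\ell_3$ is then an
affine function of the first $m$ digits of $\xi_1$, which vary independently. So
it takes $1$ or $p$ values there, whereas $\lambda^{p-1}$ takes exactly two.
Therefore, $i+2\leq m\leq n$.

Let $x$ generate $X[p^{i+1}]$, and let $c_k$ be the coefficient of
$\delta_i(\xi_k)$ in $\ell_k$. The translation by $x$ fixes $\lambda$, so
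$\sum_kc_kI_{p^i\xi_k,x}$ is constant, by \eqref{eq:carry}. The three carry
functions equal $0$ at $0$ and $1$ at $-x$. Hence, $\sum_kc_k=0$. By Lemma
\ref{lem:three}(i), the characters $p^i\xi_k$ with $c_k\neq0$ are equal. For
these $k$, the digits of index greater than $i$ coincide, and the
$\delta_i(\xi_k)$ differ by homomorphisms, that is, by multiples of
$\delta_n(\xi_k)$. Thus, the sum of the corresponding $\ell_k$ is a digit
combination of one of these characters in which only indices greater than $i$
occur. This contradicts the choice of $i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $G$ and $G'$ be additive GH codes, over
arbitrary alphabets, whose Gray map images are equivalent. If $G$ is mixed, or if
both codes are reduced, then $G$ and $G'$ have the same type. In particular, the
image of a mixed code is not equivalent to any $\Z_{p^r}$-linear GH code, for any
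$r\geq1$.
\end{theorem}

\begin{proof}
\emph{Case 1: both codes are reduced.} We know that $G\cong G'$. By Lemma
\ref{lem:type} and by symmetry, it is enough to exclude $\sigma<\sigma'$. Assume
this inequality, and put $j=\sigma\leq s-1$. Then $z\in M'_j\setminus M_j$. Since
the two spaces have the same dimension, there is $w\in M_j\setminus M'_j$, and
$w\notin\Zz$. The equivalence induces an equivalence between the images of the
quotient codes $Q=G/\langle w\rangle$ and $Q'=G'/\langle w\rangle$.

As $w\notin p^jG'$, the group $Q'$ has exponent $p^s$. If $Q'$ were not reduced,
then we would have $p^{s-1}G'\subseteq\langle z,w\rangle\cap p^jG'=\Zz$, which is
false. So Proposition \ref{prop:levels}, with the roles of the two codes
exchanged, gives $|Q[p^j]|\leq|Q'[p^j]|$. Equivalently, $|p^jQ|\geq|p^jQ'|$.
However, $|p^jQ|=|p^jG|/p$ and $|p^jQ'|=|p^jG'|=|p^jG|$, a contradiction.

\emph{Case 2: $G$ is mixed and $G'$ is not reduced.} We show that this cannot
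happen. Choose $\chi_1\in T$ of order $p^s$ and $\chi_2\in T$ of smaller order.
The frame $T$ contains a character $\chi_3=(1+pv)(2\chi_2-\chi_1)$. Put
$\lambda=\delta_s(\chi_1)$, which is a nonzero homomorphism. Then
$$
p^{s-2}\chi_3=2p^{s-2}\chi_2-p^{s-2}\chi_1-v\lambda/p .
$$
If $p^2\theta=0$, then $\delta_1(-\theta)=-\delta_1(\theta)-\delta_2(\theta)^{p-1}$.
Taking first digits, we therefore obtain
\begin{equation}\label{eq:spike}
\lambda^{p-1}=-\bigl(\delta_{s-1}(\chi_1)+v\,\delta_s(\chi_1)\bigr)
+2\delta_{s-1}(\chi_2)-\delta_{s-1}(\chi_3).
\end{equation}
Let $\chi'_k$ be linked to $\chi_k$. We transport \eqref{eq:spike} to $G'$. By
Lemma \ref{lem:linked}, the $k$th term on the right becomes a digit combination
of $\chi'_k$ plus a homomorphism, and the same holds for
$\lambda'=\lambda\circ\pi^{-1}$ with $k=1$.

Let $p^n$ be the exponent of $G'$, so that $p^{n-1}G'=\langle z'\rangle$. Let $X$
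be a cyclic subgroup of order $p^n$. The $\chi'_k$ are injective on $X$ and agree
on $X[p]=\langle z'\rangle$. Moreover, every homomorphism $X\to\Z_p$ is a multiple
of $\delta_n(\chi'_k)$. So Lemma \ref{lem:cyclic} gives a contradiction, provided
that we can choose $X$ with $\lambda'$ nonconstant on $X$. If a digit of index
less than $n$ occurs in $\lambda'$, then any $X$ will do. Otherwise, $\lambda'$ is
a nonconstant affine function on $G'$. We then take a generator of $X$ outside
$G'[p^{n-1}]$ and outside the kernel of the linear part of $\lambda'$. This is
possible, since a group is not the union of two proper subgroups.
\end{proof}

The main theorem of \cite{Source} is the case in which the two images are
$H_p^{t_1,t_2}$ and $\bH_p^{u_1,\dots,u_r}$. Theorem \ref{thm:main} also shows
that, for odd $p$, the mixed codes of \cite{Mixed} of different types have
nonequivalent images.

The next two examples show that the hypotheses are needed. In the examples,
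subscripts denote the usual digits, as in Section \ref{sec:intro}.

\begin{example}\label{ex:merge}
For $x\in\Z_{p^3}$ and $y\in\Z_p$, consider the word with entries
$(1+pk)x+p^2ky$, $0\leq k<p$. These words form a pure additive GH code with
$(t_1,t_2,t_3)=(1,0,1)$, which is not reduced. The coordinates of its image are
$$
x_2+ky+\lfloor(x_1+kx_0)/p\rfloor+hx_0+h'x_1,\qquad 0\leq k,h,h'<p .
$$
The code $\bH_p^{2,0}$ comes from the words $(\lambda+k\nu)_{k\in\Z_{p^2}}$. It has
the same coordinates, with $(\lambda_0,\lambda_1,\nu_0,\nu_1)=(x_1,x_2,x_0,y)$. So
a reduced pure code and a code which is not reduced can have equivalent images.
This equivalence is not one of those in \cite{Equiv}, since $\bH_p^{1,0,1}$ is
linear, while $\bH_p^{2,0}$ is nonlinear for odd $p$ \cite{Zps}.
\end{example}

\begin{example}\label{ex:one}
The code $H_3^{1,1}$ comes from the rows $(1,1,1\mid3,3)$ and $(0,1,2\mid1,2)$.
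With coefficients $\varepsilon\in\Z_3$ and $\lambda\in\Z_9$, its coordinates are
$$
\varepsilon+h\lambda_0,\qquad\varepsilon+\lambda_1+h\lambda_0,\qquad
\varepsilon-\lambda_1-\lambda_0^2+h\lambda_0\qquad(h\in\Z_3).
$$
The image of the $\Z_9$-additive code with words $(x,x+3y,-x+3y)$ has the
coordinates $x_1+hx_0$, $x_1+y+hx_0$ and $-x_1+y-x_0^2+hx_0$. Changing the sign
of the first six gives $H_3^{1,1}$, with
$(\varepsilon,\lambda_0,\lambda_1)=(-x_1,x_0,-y)$. This image does not contain
$\one$, so it is not a GH code. Hence, in Theorem \ref{thm:main}, both images must
be GH codes in the sense of Section \ref{sec:intro}, which is that of
\cite{Source}.
\end{example}

\section{The classification of the reduced codes}\label{sec:class}

In this section, both codes are reduced, so they have the same type. We show
that, under suitable hypotheses, every $\tau_{x'}$ is a translation of $G$, that
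is, $\pi$ is affine. We then deduce that the codes are similar. The following
lemma recovers a digit from a carry.

\begin{lemma}\label{lem:match}
Let $\tau$ be a permutation of $G$, let $0\leq e<p$, and let
$d,d':G\to\{0,\dots,p-1\}$ satisfy $d\circ\tau\equiv d+1$ and
$d'\circ\tau\equiv d'+e$ modulo $p$. Put $I=\lfloor(d+1)/p\rfloor$ and
$I'=\lfloor(d'+e)/p\rfloor$. If $I-aI'$ is constant modulo $p$, then either $a=1$
and $d=d'$, or $a=-1$ and $d=p-1-d'$.
\end{lemma}

\begin{proof}
The function $I$ takes both values $0$ and $1$. So either $a=1$ and $I=I'$, or
$a=-1$ and $I=1-I'$. Comparing means gives $e=1$ in the first case and $e=p-1$ in
the second one. So $d=p-1$ exactly where $d'=p-1$, or exactly where $d'=0$,
respectively. Now apply the powers of $\tau$.
\end{proof}

If the conclusion of the lemma holds for $d=\delta_i(\chi)$ and
$d'=\delta_i(\chi')\circ\pi$, then we say that the digits of index $i$ of $\chi$
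and $\chi'$ \emph{match}.

\begin{proposition}\label{prop:five}
If $p\geq5$ and $s\geq2$, then $\pi$ is affine.
\end{proposition}

\begin{proof}
For each $\chi\in T$, we fix a linked character $\chi'$. Since $G$ is reduced,
$M_j\not\subseteq\Zz$ for $j\leq s-1$. Hence, $M_j$ is spanned by
$M_j\setminus\Zz$.

\emph{Step 1.} We prove by induction on $j=1,\dots,s-1$ that $a=\pm1$, that
$M_j=M'_j$, and that the digits of index $j+1$ of $\chi$ and $\chi'$ match
whenever $\chi(M_j)\neq0$.

For $x'\in G'[p^{j+1}]$, put
$$
\tau=\tau_{x'},\quad x=\tau(0),\quad w=p^jx,\quad w'=p^jx',\quad
I_\chi=I_{p^j\chi,x},\quad I'_\chi=I_{p^j\chi',x'}\circ\pi .
$$
By Proposition \ref{prop:levels}, $x$ runs over $G[p^{j+1}]$, so $w$ runs over
$M_j$. We take any $x'$ with $w\notin\Zz$. The means of $I_\chi$ and $I'_\chi$ are
$e_\chi/p$ and $e'_\chi/p$, where the integers $e_\chi$ and $e'_\chi$ satisfy
$e_\chi\equiv\chi[w]$ and $ae'_\chi\equiv\chi[w']$ modulo $p$.

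We first check that, for every $\chi\in T$,
\begin{equation}\label{eq:primed}
\delta_j(\chi)\circ\tau-\delta_j(\chi)=aI'_\chi+\const .
\end{equation}
For $j=1$, this follows from Lemma \ref{lem:linked} and \eqref{eq:carry}. For
$j\geq2$ and $\chi(M_{j-1})\neq0$, it follows from \eqref{eq:carry}, because the
digits of index $j$ match. Let $j\geq2$ and $\chi(M_{j-1})=0$. Then
$\delta_j(\chi)$ is invariant under $G[p^j]$, and hence under $\tau_{px'}$. By
Lemmas \ref{lem:linked} and \ref{lem:period}, the left-hand side of
\eqref{eq:primed} is constant. Also $I'_\chi=0$, because
$w'\in M'_{j-1}=M_{j-1}$. This proves \eqref{eq:primed}.

By Proposition \ref{prop:levels}, $\tau(g)=g+x+\eta(g)$ with $\eta(g)\in G[p^j]$
and $\eta(0)=0$. So, by \eqref{eq:carry}, the left-hand side of
\eqref{eq:primed} also equals $\delta_j(\chi(x))+I_\chi+\chi[p^{j-1}\eta]$.
Evaluating at $0$ to find the constant, we obtain
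\begin{equation}\label{eq:star}
\chi[p^{j-1}\eta(g)]=a\bigl(I'_\chi(g)-I'_\chi(0)\bigr)-I_\chi(g)
\qquad(\chi\in T,\ g\in G).
\end{equation}
We use $p\geq5$ as follows. If, for a fixed $g$, the right-hand side takes at
most four values as $\chi$ varies, then it does not depend on $\chi$, by
\eqref{eq:all}.

Suppose that $a\neq\pm1$. At $g=\pi^{-1}(0)$ we have $I'_\chi(g)=0$, so
$aI'_\chi(0)+I_\chi(g)$ does not depend on $\chi$. Since $0,1,a,a+1$ are
distinct, $I'_\chi(0)$ does not depend on $\chi$. Then, for every $g$, the same
argument applies to $aI'_\chi(g)-I_\chi(g)$, and it shows that $I_\chi(g)$ does
not depend on $\chi$. Taking means, $\chi[w]$ does not depend on $\chi$, contrary
to $w\notin\Zz$. Therefore, $a=\pm1$, and we regard $a$ as an integer.

The right-hand side of \eqref{eq:star} is now an integer in $\{-2,-1,0,1\}$. So
it is an integer $r(g)$ which does not depend on $\chi$. Taking means shows that
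$\chi[w']-\chi[w]$ does not depend on $\chi$. Hence, $w'-w\in\Zz$, and
$w'\notin\Zz$. Choose $\chi_1\in T$ with $\chi_1[w']=0$. Then $I'_{\chi_1}=0$ and
$r=-I_{\chi_1}$.

We claim that $\chi_1[w]=0$. Otherwise, after replacing $x'$ by a multiple, which
multiplies $w$ and $w'$ by the same scalar, we may assume that $\chi_1[w]=1$.
Choose $\chi_2\in T$ with $\chi_2[w]=-1$, and put $g_i=\tau^i(0)\in ix+G[p^j]$.
Then $I_{\chi_1}(g_i)=1$ exactly when $i\equiv-1$, and $I_{\chi_2}(g_i)=1$ exactly
when $i\not\equiv0\pmod p$. So the function
$$
a\bigl(I'_{\chi_2}-I'_{\chi_2}(0)\bigr)=I_{\chi_2}-I_{\chi_1}
$$
equals $1$ at $g_1$ and $g_2$, and it equals $0$ at $g_{p-1}$ and $g_p$. It
follows that the integer $I'_{\chi_2}(g)+I'_{\chi_2}(\tau g)$ takes both values
$0$ and $2$. This is impossible, because it equals
$\lfloor(d+2e'_{\chi_2})/p\rfloor$, where $d=\delta_{j+1}(\chi'_2(\pi g))$ lies
between $0$ and $p-1$. This proves the claim.

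Thus, $w'=w$ and $r=0$ whenever $w\notin\Zz$. The first equality gives
$M_j\subseteq M'_j$, so $M_j=M'_j$. If $\chi(M_j)\neq0$, then we can choose
$w\in M_j\setminus\Zz$ with $\chi[w]=1$. As $r=0$, Lemma \ref{lem:match} shows
that the digits of index $j+1$ match. This completes the induction.

\emph{Step 2.} Let $T_s$ be the set of characters of order $p^s$ in $T$. They
generate the character group. Indeed, they generate all the elements of order
$p^s$ of $A_z$, and any other $\xi\in A_z$ equals $2\xi_1-(2\xi_1-\xi)$, where
$\xi_1\in A_z$ has order $p^s$.

For $\chi\in T_s$, all the digits of index at least $2$ match, by Step 1. Hence,
$$
\chi=a\chi'\circ\pi+\ell_\chi/p+\const,\qquad\text{where }\
\ell_\chi=\delta_1(\chi)-a\,\delta_1(\chi')\circ\pi .
$$
The function $\ell_\chi$ is invariant under $G[p]$. It belongs to $\Lambda_\chi$,
by Lemma \ref{lem:linked} with the roles of the codes exchanged. Now let
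$x'\in G'$ be arbitrary, and write $\tau_{x'}(g)=g+x+\eta(g)$ with $\eta(0)=0$.
The last formula shows that $p\chi(\eta(g))=0$ for all $\chi\in T_s$. So
$\eta(g)\in G[p]$, and
\begin{equation}\label{eq:eta}
\chi[\eta(g)]=\ell_\chi(g+x)-\ell_\chi(g)-\ell_\chi(x)+\ell_\chi(0)
\qquad(\chi\in T_s).
\end{equation}
It is therefore enough to prove that all the $\ell_\chi$ are affine.

Write $\ell_\chi$ as $\sum_{i=2}^{s-1}c_{\chi,i}\delta_i(\chi)$ plus an affine
function. Suppose that some coefficient is nonzero, and choose $\chi_0\in T_s$
and $i$ with $c_{\chi_0,i}\neq0$ and $i$ as small as possible. Choose
$w\in M_{s-1}\setminus\Zz$ with $\chi_0[w]=-1$, choose $x$ with $p^ix=w$, and
choose $x'$ with $\tau_{x'}(0)=x$. Every $\chi\in T$ with $\chi[w]\neq0$ belongs
to $T_s$. For such $\chi$, \eqref{eq:eta} and \eqref{eq:carry} give
$$
\chi[\eta(x)]=c_{\chi,i}\,I_{p^i\chi,x}(x).
$$
This is zero if $\chi[w]\in\{1,2\}$, since $p\geq5$, and it is nonzero for
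$\chi=\chi_0$. On the other hand, let $\epsilon$ be a linear form on $G[p]$ with
$\epsilon(z)=0$ and $\epsilon(w)=1$. The forms $\chi_0[\,\cdot\,]+2\epsilon$ and
$\chi_0[\,\cdot\,]+3\epsilon$ come from characters of $T$, and they take the values
$1$ and $2$ at $w$. So both vanish at $\eta(x)$, and hence $\chi_0[\eta(x)]=0$.
This contradiction completes the proof.
\end{proof}

For $p=3$, we use a different argument. It is the classical parallelogram
argument for recovering a group law from cosets, in the spirit of \cite{Baer}.

\begin{proposition}\label{prop:three}
If $p$ is odd and $p^{s-1}G+\Zz$ has dimension at least $3$, then $\pi$ is affine.
\end{proposition}

\begin{proof}
We call a subgroup of $G$ or $G'$ admissible if it is cyclic and does not contain
$z$. By the hypothesis, the quotient by an admissible subgroup has exponent $p^s$
and is reduced.

We claim that the orbits of an admissible subgroup $D'=\langle x'\rangle$ of $G'$
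are the cosets of an admissible subgroup $D$ of $G$. We use induction on $|D'|$,
the case $D'=0$ being trivial. The orbits of $pD'$ are the cosets of an
admissible subgroup $D_1$. So $\pi$ induces an equivalence between the images of
$G/D_1$ and $G'/pD'$. By Proposition \ref{prop:levels} with $j=0$, $\tau_{x'}$
acts on $G/D_1$ as a translation. Hence, the orbits of $D'$ are the cosets of a
subgroup $D$. Under our identification, $D[p]=D'[p]$, so $D$ is admissible. This
proves the claim. By symmetry, the cosets of every admissible subgroup of $G$ are
the orbits of a subgroup of $G'$.

Let $x'$, $D'$ and $D$ be as in the claim, and put $\tau=\tau_{x'}$. Then
$\tau(g)-g\in D$ for all $g$. Let $v\in G$ satisfy $p^{s-1}v\notin\Zz+D[p]$. The
subgroup $\langle v\rangle$ is admissible, so $\tau$ permutes its cosets.
Therefore,
$$
\bigl(\tau(g+v)-(g+v)\bigr)-\bigl(\tau(g)-g\bigr)\in D\cap\langle v\rangle=0 .
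$$
By the hypothesis, these elements $v$ form the complement of a proper subgroup,
so they generate $G$. Hence, $\tau$ is a translation. For the same reason, the
admissible subgroups generate $G'$, and the statement follows.
\end{proof}

\begin{theorem}\label{thm:class}
Let $p$ be an odd prime, and let $G$ and $G'$ be reduced additive GH codes. If
$p=3$, assume moreover that $G$ satisfies one of the following conditions:
$s\leq2$; or $t_1\geq3$; or $G$ is mixed and $t_1\geq2$. Then $\Phi(G)$ and
$\Phi(G')$ are equivalent if and only if $G$ and $G'$ are similar. In that case,
they are permutation equivalent.
\end{theorem}

\begin{proof}
We saw in Section \ref{sec:prelim} that similar codes have permutation equivalent
images. Assume that the images are equivalent. By Theorem \ref{thm:main} and
Corollary \ref{cor:s2}, we may assume that $s\geq3$. By Propositions
\ref{prop:five} and \ref{prop:three}, $\pi(g)=\pi(0)+\beta(g)$ for an isomorphism
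$\beta:G\to G'$.

Let $\chi$ and $\chi'$ be linked by $f$. The translations which fix $f$ form the
group $\ker\chi$, and also the group $\ker(\chi'\circ\beta)$. So these two kernels
are equal. If $p\chi\neq0$, choose $x$ with $\chi(x)=1/p^2$. By
\eqref{eq:equiv} and \eqref{eq:carry}, the function
$I_{p\chi,x}-aI_{p\chi',\beta(x)}\circ\pi$ is constant. By Lemma \ref{lem:match},
$a=\pm1$ and the digits of index $2$ match. Hence, $p\chi-ap\chi'\circ\pi$ takes
its values in a half-open interval of length $2/p$. This function is a constant
plus the character $p\chi-p\chi'\circ\gamma$, where $\gamma=a\beta$. A nonzero
character takes all the $p\geq3$ values $c/p$, so $p\chi=p\chi'\circ\gamma$. This
equality is trivial if $p\chi=0$.

By \eqref{eq:top} and \eqref{eq:equiv}, $\gamma(z)=z'$. So $T'\circ\gamma$ is a
frame of $(G,z)$. Its element $\chi'\circ\gamma$ has the same kernel as $\chi$, and
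hence it lies in the orbit of $\chi$. As $p\chi=p\chi'\circ\gamma$ for every
$\chi\in T$, the codes are similar.
\end{proof}

\section{The number of nonequivalent codes}\label{sec:count}

In this section, $p$ is any prime, including $2$, and the codes need not be
reduced.

\begin{theorem}\label{thm:count}
Fix the type of an additive GH code whose image has length $p^t$, and put
$E=\sum_{k\geq3}(k-2)\alpha_k$. The images of the additive GH codes of this type
form at least $p^{E-2(t+1)^2}$ and at most $p^E$ equivalence classes.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:type}, all these codes come from the frames of one pair
$(G,z)$. We identify two frames if their elements $\chi$ and $\chi_1$ in each
orbit satisfy $p\chi=p\chi_1$. An orbit of characters of order $p^k$, with
$k\geq2$, then offers $p^{k-2}$ choices. So there are $p^E$ frames, which gives
the upper bound.

Fix a frame $T'$. We bound the number of frames $T$ whose image is equivalent to
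that of $T'$. For such a frame, \eqref{eq:equiv} holds with some $a$ and some
permutation $\pi$ of $G$. All the coordinates vanish at $0$, so $(a,\pi)$
determines the set of coordinates of the image. This set determines $T$. Indeed,
if $F_\chi$ and $F_{\chi_1}$ meet, with $\chi,\chi_1\in A_z$, then
$\ker\chi=\ker\chi_1$, so $\chi$ and $\chi_1$ lie in the same orbit, and
$p\chi=p\chi_1$ by Lemma \ref{lem:three}(ii).

It remains to bound the number of pairs $(a,\pi)$ which can occur. Fix
$\xi_1,\dots,\xi_n\in A_z$ such that the subgroups
$K_i=\ker\xi_1\cap\cdots\cap\ker\xi_i$ decrease strictly from $K_0=G$ to $K_n=0$.
Put $p^{n_i}=|K_{i-1}/K_i|$, so that $n\leq\sum_in_i=t+1$. Let $\chi_i\in T$ lie in
the orbit of $\xi_i$. There are at most $p^t$ possibilities for each $\chi_i$. If
$g-g'\in K_{i-1}\setminus K_i$, then $\chi_i(g)$ and $\chi_i(g')$ differ in one of
their first $n_i$ digits. So the $t+1$ coordinates
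$$
\delta_1(\chi_i)\quad\text{and}\quad\delta_1(\chi_i)+\delta_j(\chi_i),
\qquad 1\leq i\leq n,\ \ 2\leq j\leq n_i,
$$
separate the elements of $G$. Hence, $\pi$ is determined by the $\chi_i$ and by
the functions $f\circ\pi^{-1}=af'+\const$ for these coordinates $f$. Given $a$,
there are at most $p^{t+1}$ possibilities for each of these functions. In total,
at most $p\cdot p^{t(t+1)}\cdot p^{(t+1)^2}\leq p^{2(t+1)^2}$ frames give images in
any one class.
\end{proof}

\begin{corollary}\label{cor:count}
Let $t\geq2$, and let $\mathcal N$ be the number of equivalence classes of images
of length $p^t$ of additive GH codes, over all alphabets. Then
$$
p^{t-2}-2(t+1)^2\leq\log_p\mathcal N\leq p^{t-2}+t .
$$
The lower bound already holds for the $\Z_{p^3}$-linear GH codes of any fixed
type.
\end{corollary}

\begin{proof}
Since $k-2\leq p^{k-3}$ for $k\geq3$, we have
$E\leq\sum_kp^{k-3}\alpha_k=p^{t-2}$. Equality holds for the pure codes with
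$s=3$, which exist for all $t\geq2$. By the proof of Lemma \ref{lem:type}, a type
is given by $\sigma$ and a partition of $t+1-\sigma$. So there are
$\sum_{k=0}^{t}\cP(k)\leq2^t$ types, and Theorem \ref{thm:count} gives both
bounds.
\end{proof}

The codes $\bH_p^{t_1,\dots,t_s}$ of length $p^t$ form at most $2^t$ classes. So
the first question of \cite{Source} has a negative answer for every prime and all
large $t$. We end with a small binary example.

\begin{example}\label{ex:binary}
The code $\bH_2^{2,0,0}$ of length $32$ comes from the words
$(\lambda+k\nu)_{k\in\Z_8}$, and it has rank $8$ \cite{Z8}. Multiply the coordinate
$k=0$ by $3$. By Proposition \ref{prop:frame}, we obtain another additive
Hadamard code. The digits of $3\lambda$ are $\lambda_0$, $\lambda_0+\lambda_1$ and
$\lambda_2+\lambda_1+\lambda_0\lambda_1$. The fibers with $k=1$ and $k=4$ already
span $\lambda_0$, $\lambda_1$ and $\lambda_2$. So the new coordinates span the old
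space together with $\lambda_0\lambda_1$. This product is not in the old space,
whose functions are linear in the $\lambda_i$ when $\nu=0$. Hence, the new image
has rank $9$. The codes $\bH_2^{t_1,\dots,t_s}$ of length $32$ form three classes,
of ranks $6$, $7$ and $8$ \cite{Full}, so the new image is equivalent to none of
them.
\end{example}

\section{Conclusions and further research}\label{sec:concl}

For every odd prime, the image of a mixed additive GH code determines its
alphabet and its group, and it is never equivalent to a $\Z_{p^r}$-linear GH
code. For $p\geq5$, the reduced codes are completely classified: equivalence of
the images is the same as similarity of the additive codes. For every prime, the
number of classes is doubly exponential in $t$.

Three cases are not settled here. First, for $p=3$ and $s\geq3$, Theorem
\ref{thm:class} leaves out the mixed codes with $t_1=1$ and the pure codes with
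$t_1=2$. Theorems \ref{thm:main} and \ref{thm:count} do apply to them, but we do
not know whether equivalent images force similarity. Proposition \ref{prop:five}
is false for $p=3$: in Example \ref{ex:one}, the map
$\lambda_0\mapsto-\lambda_0$, with $\varepsilon$ and $\lambda_1$ fixed, permutes
the coordinates of $H_3^{1,1}$ and is not affine. Second, we do not determine all
the equivalences which involve pure codes with $t_1=1$. Example \ref{ex:merge}
shows that there are more of them than those in \cite{Equiv}. Third, Theorem
\ref{thm:main} is false for $p=2$, since every $\Z_4$-linear Hadamard code is
equivalent to a $\Z_2\Z_4$-linear one with $\alpha_1\neq0$ \cite{KV}. In view of
Example \ref{ex:binary}, the classification of all the $\Z_{2^s}$-linear Hadamard
codes is open for $s\geq3$.

\end{document}
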